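\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Extension complexity of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^{d-1}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\xc}{{\rm xc}}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\conv}{{\rm conv}\,}
\newcommand{\flag}{{\rm flag}}
\newcommand{\rk}{{\rm rk}_+}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\maketitle

\begin{abstract}
The extension complexity of a polytope is the least number of facets of a polytope that projects onto it. For the convex hull of $n$ random points in a $d$-dimensional ball, Kwan, Sauermann and Zhao showed that it has the order of the square root of the vertex number. We prove this square root law for the three classical models of random polytopes, with constants depending only on $d$. The order is $\sqrt{\flag(K)}\,(\ln n)^{(d-1)/2}$ for uniform points in a polytope $K$ with $\flag(K)$ flags, $\sqrt{\Omega(K)}\,n^{(d-1)/(2d+2)}$ for uniform points in a smooth convex body of volume one and affine surface area $\Omega(K)$, and $(\ln n)^{(d-1)/4}$ for Gaussian points.
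\end{abstract}

\section{Introduction}

Three models of random polytopes have been studied side by side since the work of R\'enyi and Sulanke \cite{RS63}: the convex hull of $n$ independent points that are uniform in a polytope, uniform in a smooth convex body, or normally distributed. In dimension $d$, their vertex numbers grow like $(\ln n)^{d-1}$, $n^{(d-1)/(d+1)}$ and $(\ln n)^{(d-1)/2}$, respectively; see \cite{BB93}, \cite{BL88}, \cite{HR05}. In linear programming, the size of a polytope $P$ is measured differently. Its \emph{extension complexity} $\xc(P)$ is the least number of facets of a polytope, of any dimension, that has $P$ as an affine image. This can be much smaller than the number of vertices or facets of $P$. Counting parameters shows that a generic polytope with $N$ vertices has extension complexity at least $\sqrt N$ (\cite{FRT12}, \cite{Pad16}). Upper bounds are harder to come by. Shitov \cite{Shi14} obtained $O(N^{2/3})$ for polygons. Kwan, Sauermann and Zhao \cite{KSZ22} proved that the order $\sqrt N$ is attained by the convex hull of random points in a ball or on a sphere of any fixed dimension.

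This leaves the question whether the square root law is special to the ball. For points in a polytope, in particular, the vertices gather near the low-dimensional faces, and the caps cut off by the facets have widely different shapes. We show that the law holds in all three models, and that the ratio of the extension complexity to the square root of the vertex number is asymptotically bounded in terms of the dimension alone. As far as we know, the order of the extension complexity had not been determined for any of these models beyond ellipsoids. We take from \cite{KSZ22} the idea of letting distant caps share their factors in a nonnegative factorization. For smooth bodies and Gaussian points, our proof adapts their construction. For polytopes, we group the facets by the logarithms of the coefficients in their Farkas representations. The corresponding question for an arbitrary convex body is not settled here.

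\section{Preliminaries}

We work in $\R^d$, $d\ge2$, with scalar product $\langle\cdot\,,\cdot\rangle$ and unit sphere $\Sp$. The support function of $K$ is $h_K$, and $f_0(P)$ is the vertex number of a polytope $P$. Throughout,
$$P_n:=\conv\{X_1,\dots,X_n\},$$
where the $X_i$ are independent and have an absolutely continuous distribution $\mu$. An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. We write $a\ll b$ if $a\le Cb$ with $C$ depending only on $d$, and $a\asymp b$ if $a\ll b\ll a$. A subscript $K$ allows the constant to depend on $K$. All estimates are meant for large $n$, and the threshold may depend on $K$.

For a facet $F$ of a $d$-polytope $P$, let $\psi_F\ne0$ be an affine function that vanishes on $F$ and is nonnegative on $P$. For a set $\cF$ of facets, let $\rk(\cF)$ be the least number of nonnegative matrices of rank one whose sum is the matrix $(\psi_F(v))$, where $v$ runs through the vertices of $P$ and $F$ through $\cF$. This number does not depend on the normalization of the $\psi_F$, and it is subadditive in $\cF$. By the theorem of Yannakakis \cite{Yan91}, $\xc(P)=\rk(\cF)$ if $\cF$ consists of all facets.

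The lower bound is known (\cite{FRT12}, \cite{Pad16}, \cite{KSZ22}), and we include its short proof.

\begin{Lemma}\label{lower}
Almost surely, $\xc(P_n)\ge\sqrt{f_0(P_n)}$.
\end{Lemma}

\begin{proof}
Let $P_n$ be an affine image of a polytope with $k$ facets. This polytope has dimension less than $k$, and $k>d$. Its inequalities and the affine map are described by at most $k(k+d)$ real numbers, and the coordinates of the vertices of $P_n$ lie in the field generated by them. Almost surely these coordinates are algebraically independent. Hence $df_0(P_n)\le k(k+d)\le2k^2$.
\end{proof}

All our upper bounds come from the next lemma, which is an abstract form of the sharing argument in \cite{KSZ22}.

\begin{Lemma}\label{share}
Let $P$ be a $d$-polytope with vertex set $V$, let $\cF$ be a set of facets, and let $\kappa\ge1$, $q\in{\mathbb N}$. For each $a$ in a finite set $\cA$, let a finite set $G_a$ of affine functions and a function $\varphi_a:V\to\R$ be given. Put $W_a:=\{v\in V:\varphi_a(v)<\kappa+1\}$ and assume the following.
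\begin{itemize}
\item[\rm(a)] For each $F\in\cF$, a positive multiple of $\psi_F$ lies in $\conv G_a$ for some $a$.
\item[\rm(b)] For $g\in G_a$ and $v\in V$ we have $g(v)\ge\varphi_a(v)-1$, and $g(v)\le\kappa$ if $\varphi_a(v)<1$.
\item[\rm(c)] For each $v\in V$, the union of the sets $W_a$ containing $v$ has at most $q$ elements.
\end{itemize}
Then $\rk(\cF)\le q+\sum_{a\in\cA}|G_a|$.
\end{Lemma}

\begin{proof}
By (c), we can colour $V$ greedily with $q$ colours so that the elements of each $W_a$ get distinct colours. Put $V_a:=\{v\in V:\varphi_a(v)<1\}\subset W_a$. If $V_a$ contains a vertex of colour $i$, call it $w(a,i)$. For $g\in G_a$ and a vertex $v$ of colour $i$, define
$$y_{a,g}(v):=\begin{cases}g(v)-g(w(a,i))&\text{if $w(a,i)$ exists,}\\ g(v)&\text{otherwise.}\end{cases}$$
In the first case, either $v=w(a,i)$ or $v\notin W_a$. In the second case, $v\notin V_a$. Thus (b) gives $y_{a,g}(v)\ge0$.

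For $F\in\cF$, choose $a=a(F)$ and normalize $\psi_F$ so that $\psi_F=\sum_{g\in G_a}c_{F,g}\,g$ with $c_{F,g}\ge0$. Put $t_i(F):=\psi_F(w(a,i))\ge0$ if $w(a,i)$ exists, and $t_i(F):=0$ otherwise. For $v$ of colour $i$,
$$\psi_F(v)=t_i(F)+\sum_{g\in G_{a(F)}}c_{F,g}\,y_{a(F),g}(v).$$
This is a decomposition with one nonnegative term of rank at most one for each colour and for each pair $(a,g)$.
\end{proof}

\section{Polytopes}

Let $K$ be a $d$-polytope, without loss of generality of volume one. By $\flag(K)$ we denote the number of its flags, that is, of chains $F_0\subset F_1\subset\dots\subset F_d=K$ of faces with $\dim F_k=k$.

\begin{Theorem}\label{T1}
If $\mu$ is the uniform distribution in the polytope $K$, then with high probability
$$\xc(P_n)\asymp\sqrt{f_0(P_n)}\asymp\sqrt{\flag(K)}\,(\ln n)^{(d-1)/2}.$$
\end{Theorem}

B\'ar\'any and Buchta \cite{BB93} proved that
$$\E f_0(P_n)=(1+o(1))\,\frac{\flag(K)}{(d+1)^{d-1}(d-1)!}\,(\ln n)^{d-1},$$
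and B\'ar\'any and Reitzner \cite{BR10} that ${\rm Var}\,f_0(P_n)\ll_K(\ln n)^{d-1}$. In view of Chebyshev's inequality and Lemma \ref{lower}, only the upper bound for $\xc(P_n)$ has to be shown.

Write $K=\{\ell_1\ge0,\dots,\ell_m\ge0\}$, with one affine function $\ell_j$ for each facet, scaled so that $\sum_j\ell_j=1$. By Farkas' lemma, every affine function that is nonnegative on $K$ is a nonnegative combination of the $\ell_j$. For interior points $x,y$ of $K$, put
$$\delta(x,y):=\max_j\left|\ln\frac{\ell_j(x)}{\ell_j(y)}\right|,\qquad M(x):=\{z\in K:\ell_j(z)\le2\ell_j(x)\text{ for all }j\}.$$
Then $\delta$ is a metric, and $M(x)$ is the Macbeath region $K\cap(2x-K)$.

\begin{Lemma}\label{slab}
If a convex body $D\subset K$ contains $M(x)$, then
$$\max_D\ell_j\le4d\,\frac{\vol D}{\vol M(x)}\,\ell_j(x),\qquad j=1,\dots,m.$$
\end{Lemma}

\begin{proof}
We may assume that $b:=\max_D\ell_j\ge2\ell_j(x)$, so that the interval $\ell_j(D)$ has length at least $b/2$. For each section $D\cap\{\ell_j=t\}$, the body $D$ contains the cones over it with apices at a minimum and a maximum point of $\ell_j$. Hence the image under $\ell_j$ of Lebesgue measure on $D$ has density at most $2d\,\vol D/b$. Since $0\le\ell_j\le2\ell_j(x)$ on $M(x)$, the assertion follows.
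\end{proof}

As in \cite{Sch91} and \cite{BB93}, we decompose $K$ according to its flags. For a flag, let $z_k$ be the centroid of $F_k$ and $T:=\conv\{z_0,\dots,z_d\}$. These \emph{flag simplices} tile $K$. If $x\in\R^d$ has barycentric coordinates $y_0,\dots,y_d$ with respect to $T$, put $s_k(x):=y_k+\dots+y_d$. Then $s_0=1$, the functions $s_1,\dots,s_d$ are affine coordinates on $\R^d$, and $T=\{1\ge s_1\ge\dots\ge s_d\ge0\}$.

Let $k(j)$ be the least $k$ with $\ell_j(z_k)>0$. Then $\ell_j(z_k)>0$ precisely for $k\ge k(j)$. It follows that
\begin{equation}\label{comp}
\ell_j\asymp_Ks_{k(j)}\quad\text{on }T,
\end{equation}
and that $\ell_j$ is a linear combination of $s_{k(j)},\dots,s_d$ with positive first coefficient. Every $k\in\{0,\dots,d\}$ occurs as some $k(j)$, since some facet contains $F_{k-1}$ but not $F_k$ (with $F_{-1}=\emptyset$). We choose such a $j$ and write $\ell^{(k)}:=\ell_j$. Inverting a triangular matrix, we get
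\begin{equation}\label{tri}
\ell_j=\sum_{k\ge k(j)}\alpha_{jk}\ell^{(k)},\qquad s_i=\sum_{k\ge i}\beta_{ik}\ell^{(k)},\qquad\text{with }\alpha_{j,k(j)}>0,\ \beta_{ii}>0.
\end{equation}

Where $s_1,\dots,s_d$ are positive, put $\tau:=(\tau_1,\dots,\tau_d)$ with $\tau_k:=-\ln s_k$. By \eqref{comp},
\begin{equation}\label{metric}
\delta(x,y)=\|\tau(x)-\tau(y)\|_\infty+O_K(1)\qquad\text{for }x,y\in T\cap{\rm int}\,K.
\end{equation}
Moreover, there is $\eta_K\in(0,1]$ such that, for $x\in T\cap{\rm int}\,K$ and $y\in\R^d$,
\begin{equation}\label{box}
\|\tau(y)-\tau(x)\|_\infty\le2\eta_K\quad\Longrightarrow\quad y\in M(x).
\end{equation}
Indeed, the hypothesis gives $|\ell_j(y)-\ell_j(x)|\ll_K\eta_K\,s_{k(j)}(x)\ll_K\eta_K\,\ell_j(x)$. On the other hand, $M(x)$ lies in the parallelepiped given by $0\le\ell^{(k)}\le2\ell^{(k)}(x)$, $k=1,\dots,d$. Therefore
\begin{equation}\label{mac}
\vol M(x)\asymp_Ks_1(x)\cdots s_d(x)\qquad\text{for }x\in T.
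\end{equation}

We also need to know that the vertices of $P_n$ are evenly spread. The following lemma is proved in the next section.

\begin{Lemma}\label{spread}
With high probability, the following holds for every flag simplex $T$ and every $\Lambda\in[(\ln n)^{1/3},\ln n]$. If $S\subset T$ is a set of vertices of $P_n$ such that $\tau(S)$ lies in $[0,2\ln n]^d$ and has $\|\cdot\|_\infty$-diameter at most $\Lambda$, then $|S|\ll_K\Lambda^{d-1}$. If, in addition, $s_{k+1}\le e^{-4}s_k$ on $S$ for $k=0,\dots,d-1$, then $|S|\ll\Lambda^{d-1}$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $R_0:=\exp((\ln n)^{1/3})$. The probability that some facet of $P_n$ cuts from $K$ a cap of volume greater than $R_0/n$ is at most $2\binom nd(1-R_0/n)^{n-d}$. By \eqref{mac}, the probability that $\vol M(X_i)<1/(nR_0)$ for some $i$ is $O_K((\ln n)^{d-1}/R_0)$. Both bounds tend to zero. We assume that neither event occurs and that the conclusion of Lemma \ref{spread} holds. The rest of the proof is deterministic.

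\smallskip
\noindent\emph{The facets.} Let $F$ be a facet of $P_n$. Normalize $\psi_F$ so that its minimum on $K$ is $-1$, attained at $p$, say. Let $C:=K\cap\{\psi_F\le0\}$ and $b_j:=\max_C\ell_j$. We claim that $\psi_F+2\ge\ell_j/b_j$ on $K$. This is clear on $C$. For $x\in K\setminus C$, the point $p+(x-p)/(\psi_F(x)+1)$ belongs to $C$, whence $\ell_j(x)/(\psi_F(x)+1)\le b_j$. Averaging over $j$ and applying Farkas' lemma, we obtain
$$\psi_F+2=\sum_{j=1}^mc_j\ell_j\qquad\text{with }c_j\ge\frac1{mb_j}.$$

Let $v$ be a vertex of $F$. Since $\sum_jc_j\ell_j(v)=2$, the set $D:=K\cap\{\psi_F\le2\}$ contains $M(v)$. The homothety with centre $p$ and ratio $1/3$ maps $D$ into $C$. Hence
\begin{equation}\label{level}
1/(nR_0)\le\vol M(v)\le\vol D\le3^dR_0/n.
\end{equation}
Lemma \ref{slab} now gives $b_j\ll R_0^2\ell_j(v)$, so that
\begin{equation}\label{coef}
R_0^{-3}\le c_j\ell_j(v)\le2,\qquad j=1,\dots,m.
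\end{equation}
By \eqref{mac} and \eqref{level}, every vertex $v$ of $P_n$ satisfies, in a flag simplex containing it,
\begin{equation}\label{plane}
\tau(v)\in[0,2\ln n]^d,\qquad|\tau_1(v)+\dots+\tau_d(v)-\ln n|\le2(\ln n)^{1/3}.
\end{equation}

\smallskip
\noindent\emph{Two nets.} Define $L_1$ and $L_2$ by
$$L_1^{2d-2}=\flag(K)(\ln n)^{d-1},\qquad L_2=L_1/\ln\ln n.$$
We have to show that $\xc(P_n)\ll L_1^{d-1}$. Call a vertex $v\in T$ \emph{deep} if
$$\tau_{k+1}(v)-\tau_k(v)\ge200dL_1\qquad\text{for }k=0,\dots,d-1,$$
where $\tau_0=0$. Let $V_1$ be the set of deep vertices and $V_2$ the set of all other vertices. Choose a vertex $v(F)$ in each facet $F$, and put $\cF_i:=\{F:v(F)\in V_i\}$. Let $\cA_i$ be a maximal subset of $V_i$ with mutual $\delta$-distances greater than $L_i$.

By \eqref{metric}, a cube of side $L_i/2$ contains $\tau(a)$ for at most one $a\in\cA_i\cap T$. We cover the region \eqref{plane} by such cubes. For $i=2$, only the parts where $0\le\tau_{k+1}-\tau_k<200dL_1$ for some $k$ have to be covered. This gives
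\begin{equation}\label{nets}
|\cA_1|\ll\flag(K)\Big(\frac{\ln n}{L_1}\Big)^{d-1}=L_1^{d-1},\qquad
|\cA_2|\ll_K\frac{L_1}{L_2}\Big(\frac{\ln n}{L_2}\Big)^{d-2}=o(L_1^{d-1}).
\end{equation}

\smallskip
\noindent\emph{The factorization.} Fix $i\in\{1,2\}$ and write $L:=L_i$ and $R:=e^L\ge R_0$. For $a\in\cA_i$, define
$$E_a:=\{\ell^{(0)},\dots,\ell^{(d)}\}\quad\text{if }i=1,\qquad E_a:=\{\ell_1,\dots,\ell_m\}\quad\text{if }i=2,$$
where the $\ell^{(k)}$ belong to the flag simplex containing $a$. Let $F\in\cF_i$, and choose $a\in\cA_i$ with $\delta(v(F),a)\le L$. We claim that
\begin{equation}\label{rep}
\psi_F+2=\sum_{\ell\in E_a}\gamma_\ell\,\frac{\ell}{\ell(a)}\qquad\text{with }R^{-5}\le\gamma_\ell\le R^3.
\end{equation}
By \eqref{coef} we have $R^{-4}\le c_j\ell_j(a)\le2R$, which settles the case $i=2$. For $i=1$, by \eqref{tri} the coefficient belonging to $\ell^{(k)}$ is
$$\sum_{j:\,k(j)\le k}c_j\alpha_{jk}\ell^{(k)}(a).$$
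The terms with $k(j)=k$, of which there is at least one, are positive and $\asymp_Kc_j\ell_j(a)$. Since $a$ is deep, the other terms are $O_K(R^{1-200d})$. This proves \eqref{rep}.

Let $G_a$ consist of the $2^{|E_a|}$ functions $\frac12\sum_{\ell\in E_a}\gamma_\ell\,\ell/\ell(a)-1$ with $\gamma_\ell\in\{R^{-5},R^3\}$, and put
$$\varphi_a:=\frac1{2R^5}\sum_{\ell\in E_a}\frac\ell{\ell(a)},\qquad\kappa:=R^8.$$
Conditions (a) and (b) of Lemma \ref{share} are then satisfied.

Let $v\in W_a$. Then $\ell(v)\le R^{14}\ell(a)$ for $\ell\in E_a$, and by \eqref{comp} and \eqref{tri} we have $\ell_j(v)\le R^{15}\ell_j(a)$ for all $j$. Thus
$$D':=\{y\in K:\ell_j(y)\le2R^{15}\ell_j(a)\text{ for all }j\}$$
contains $M(v)$ and $a$. The homothety with centre $a$ and ratio $1/(2R^{15})$ maps $D'$ into $M(a)$. From Lemma \ref{slab} and \eqref{level} we get $\ell_j(a)\ll R^{15d+2}\ell_j(v)$. Hence
$$\delta(v,a)\le17dL\qquad\text{for }v\in W_a.$$
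Consequently, any two of the sets $W_a$, $W_{a'}$ that meet both lie in the $\delta$-ball of radius $51dL$ about $a$. So (c) holds if $q$ bounds the number of vertices in each such ball.

For $i=2$, we apply \eqref{metric} and Lemma \ref{spread} in each flag simplex and find $q\ll_KL_2^{d-1}$. Together with \eqref{nets}, Lemma \ref{share} gives
$$\rk(\cF_2)\le q+2^m|\cA_2|=o(L_1^{d-1}).$$

For $i=1$, let $a\in T$ and $\delta(y,a)\le51dL$. Since $a$ is deep, $\ell^{(k+1)}(y)\ll_KR^{-98d}\ell^{(k)}(y)$. By \eqref{tri}, $s_k(y)=(1+o(1))\beta_{kk}\ell^{(k)}(y)$, uniformly in $y$. It follows that $s_{k+1}(y)=o(s_k(y))$, so that $y\in T$, and that $\|\tau(y)-\tau(a)\|_\infty\le52dL$. The second part of Lemma \ref{spread} yields $q\ll L_1^{d-1}$, and therefore
$$\rk(\cF_1)\le q+2^{d+1}|\cA_1|\ll L_1^{d-1}.$$
Adding the two estimates completes the proof.
\end{proof}

\section{A Tail Estimate}

In each of the three models, we have to bound the number of vertices in many small regions at once. We do this with empty test sets, in the spirit of the cap coverings of \cite{BL88} and the witnesses and collectors of \cite{DGGT16}. Split the sample into two fixed parts $Y_1,Y_2$, each with at least $n/3$ points.

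\begin{Lemma}\label{tail}
Let $A$ be a Borel set and $\beta\ge1$. Let $(Q_i,A_i)$ be countably many pairs of Borel sets, with the $Q_i$ pairwise disjoint and $\mu(A_i)\le\beta\mu(Q_i)$. Call a finite set $Y$ \emph{admissible} if
$$A\setminus\conv Y\subset\bigcup\{A_i:Q_i\cap Y=\emptyset\}.$$
Put $\lambda_i:=n\mu(Q_i)$ and $\sigma:=\sum_i\lambda_ie^{-\lambda_i/6}$. Then the number $Z$ of vertices of $P_n$ in $A$ satisfies, for $t>0$,
$$\Pb\big(Z\ge14\beta(\sigma+t)\text{ and }Y_1,Y_2\text{ are admissible}\big)\le2e^{-t}.$$
\end{Lemma}

\begin{proof}
Let $Z_1$ be the number of points of $Y_1$ in $A\setminus\conv Y_2$, and define $Z_2$ symmetrically. Then $Z\le Z_1+Z_2$ almost surely. Put $\theta:=\ln(1+1/(6\beta))\ge1/(7\beta)$, and let $\xi_i$ be the indicator of $Q_i\cap Y_2=\emptyset$. Given $Y_2$, the variable $Z_1$ is binomial. If $Y_2$ is admissible, this gives
$$\E\big(e^{\theta Z_1}\mid Y_2\big)\le\exp\Big(\frac16\sum_i\lambda_i\xi_i\Big)=\prod_i\big(1+(e^{\lambda_i/6}-1)\xi_i\big).$$
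As the $Q_i$ are disjoint, $\E\prod_{i\in I}\xi_i\le\prod_{i\in I}e^{-\lambda_i/3}$ for each finite set $I$. Expanding the product, we see that its expectation is at most
$$\prod_i\big(1+(e^{\lambda_i/6}-1)e^{-\lambda_i/3}\big)\le e^{\sigma/6}.$$
By Markov's inequality, the probability that $Y_2$ is admissible and $Z_1\ge7\beta(\sigma+t)$ is at most $e^{-t}$. The same holds with the indices interchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
Fix $T$ and $\eta\in\{\eta_K,1\}$. For $z\in{\mathbb Z}^d$, consider the cell
$$Q_z:=\{x:\tau(x)\in\eta(z+[0,1)^d)\}.$$
Its \emph{neighbours} are the cells $Q_{z+\eps}$ with $\eps\in\{-1,1\}^d$. Call a cell \emph{safe} if all its neighbours lie in $K$. For $\eta=\eta_K$, every cell meeting $T$ is safe, by \eqref{box}. For $\eta=1$, a cell containing a point with $s_{k+1}\le e^{-4}s_k$ for all $k$ is safe, since its neighbours lie in $T$.

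Let $J\subset{\mathbb Z}^d$ be a cube with $w$ points per side, and let $A$ be the union of the safe cells $Q_z$ with $z\in J$. We apply Lemma \ref{tail} to the neighbours of these cells, pairing each of them with the union of its own neighbours. We can take $\beta=(2e)^d$. If $x\in Q_z$ and every neighbour of $Q_z$ meets $Y$, then each orthant with apex $x$, in the coordinates $s_1,\dots,s_d$, meets $Y$. This implies $x\in\conv Y$. Hence every $Y$ is admissible.

Along a coordinate line in ${\mathbb Z}^d$, the numbers $n\,\vol Q_z$ form a geometric progression with ratio $e^{-\eta}$. Therefore $\sigma\ll w^{d-1}/\eta$. Taking $t=w^{d-1}$, we see that $A$ contains $\ll w^{d-1}/\eta$ vertices, except with probability at most $2e^{-w}$.

There are $O_K((\ln n)^{d+1})$ cubes $J\subset[0,4\eta^{-1}\ln n]^d$. So, with high probability, the estimate holds simultaneously for all those with $w\ge(\ln n)^{1/3}$, for all $T$ and for both values of $\eta$. A set $S$ as in the lemma is covered by the cells of such a cube with $w\ll\Lambda/\eta$, and both assertions follow.
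\end{proof}

\section{Smooth Bodies}

Now let $K$ be a convex body whose boundary is of class $C^2$ and has positive Gaussian curvature. For $u\in\Sp$, let $p(u)$ be the boundary point with outer normal $u$, and let $B(u)$ be the Hessian of $h_K$ at $u$, restricted to $u^\perp$. The affine surface area of $K$ is
$$\Omega(K)=\int_{\Sp}(\det B(u))^{d/(d+1)}\,{\rm d}u.$$

\begin{Theorem}\label{T2}
If $K$ has volume one and $\mu$ is the uniform distribution in $K$, then with high probability
$$\xc(P_n)\asymp\sqrt{f_0(P_n)}\asymp\sqrt{\Omega(K)}\,n^{(d-1)/(2d+2)}.$$
\end{Theorem}

For the ball, this is the result of \cite{KSZ22}. To get constants independent of $K$, we use Blaschke's affine metric. Put $\omega:=(\det B)^{1/(d+1)}$, and equip $\Sp$ with the continuous Riemannian metric $\omega(u)\langle B(u)\xi,\xi\rangle$. In this section, $\delta$ denotes its distance and $\nu$ its volume measure. Then $\nu(\Sp)=\Omega(K)$, and small balls of radius $\rho$ have measure $\asymp\rho^{d-1}$.

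A point $x\in K$ near the boundary can be written uniquely as $x=p(u)-hu/\omega(u)$ with small $h\ge0$. We write $u=u(x)$. As $h\to0$, the volume element is $(1+o(1))\,{\rm d}h\,\nu({\rm d}u)$. For $v\in\Sp$, define
$$H_v(x):=\omega(v)\big(h_K(v)-\langle v,x\rangle\big).$$
Taylor's formula gives $H_v(x)=(1+o(1))(h+\delta(u,v)^2/2)$, uniformly as $h$ and $\delta(u,v)$ tend to zero. Conversely, by strict convexity, $h$ and $\delta(u,v)$ are small if $H_v(x)$ is small. Thus
\begin{equation}\label{height}
\tfrac14\big(h+\delta(u,v)^2\big)\le H_v(x)\le2\big(h+\delta(u,v)^2\big),
\end{equation}
provided that $H_v(x)$ or $h+\delta(u,v)^2$ is below a constant depending on $K$.

\begin{Lemma}\label{round}
Let $\rho>0$ be sufficiently small, depending on $K$. Let $P\subset K$ be a polytope with $\min_PH_v\le\rho^2$ for all $v\in\Sp$. Suppose that each $\delta$-ball of radius $\rho$ contains $u(x)$ for at most $q$ vertices $x$ of $P$. Then
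$$\xc(P)\ll q+\Omega(K)\rho^{-(d-1)}.$$
\end{Lemma}

\begin{proof}
Every vertex minimizes some $H_v$ on $P$, so $u(x)$ is defined for all vertices. Let $\cA$ be a maximal $\rho$-separated subset of $\Sp$. Then $|\cA|\ll\Omega(K)\rho^{-(d-1)}$.

Fix $a\in\cA$. On $a^\perp$ we use the dual Euclidean norms
$$\|w\|^2:=\langle B(a)w,w\rangle/\omega(a),\qquad\|y\|_*^2:=\omega(a)\langle B(a)^{-1}y,y\rangle.$$
Let $y(x)$ be the orthogonal projection of $x-p(a)$ to $a^\perp$. For a facet $F$ with outer unit normal $v$ and $\delta(v,a)\le\rho$, we normalize
$$\psi_F(x)=\frac{\omega(a)}{\langle v,a\rangle}\big(h_P(v)-\langle v,x\rangle\big)=H_a(x)-\langle w,y(x)\rangle+c.$$
Here $w=\omega(a)(v/\langle v,a\rangle-a)$ satisfies $\|w\|\le2\rho$. The constant $c$ equals $(1+o(1))(H_v(p(a))-\min_PH_v)$ as $\rho\to0$, so $|c|\le4\rho^2$. Thus $\psi_F$ is a convex combination of the $2^d$ functions
$$g(x)=H_a(x)-\langle w,y(x)\rangle\pm4\rho^2,$$
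where $w$ has coordinates $\pm2\rho$ in a fixed $\|\cdot\|$-orthonormal basis.

The second order expansion of the boundary at $p(a)$ gives a number $t_0=t_0(K)>0$ such that $\|y(x)\|_*^2\le4H_a(x)$ for all $x\in K$ with $H_a(x)\le t_0$. For these $x$,
$$|\langle w,y(x)\rangle|\le4\rho\sqrt{dH_a(x)}\le H_a(x)/2+8d\rho^2.$$
If $H_a(x)>t_0$, the resulting bound holds as well, since the left side is $O_K(\rho)$. With $C:=8d+4$, we obtain
$$H_a/2-C\rho^2\le g\le3H_a/2+C\rho^2\quad\text{on }K.$$
Let $G_a$ consist of the functions $g/(C\rho^2)$, and put $\varphi_a:=H_a/(2C\rho^2)$ and $\kappa:=4$. Then (a) and (b) of Lemma \ref{share} hold. By \eqref{height}, $\delta(u(x),a)\ll\rho$ for $x\in W_a$. A ball of radius $\ll\rho$ can be covered by $\ll1$ balls of radius $\rho$, so (c) holds with a number $\ll q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $N:=\sqrt{\Omega(K)}\,n^{(d-1)/(2d+2)}$. By \eqref{height}, $K$ has $\gg N^2$ disjoint caps of the form $\{H_v\le n^{-2/(d+1)}\}$, each of volume $\asymp1/n$. Each cap that meets the sample contains a vertex of $P_n$. These events have probability $\gg1$ and are pairwise negatively correlated. By Chebyshev's inequality, $f_0(P_n)\gg N^2$ with high probability. It remains to show that $\xc(P_n)\ll N$.

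Define $\rho$ by $\Omega(K)\rho^{-(d-1)}=N$, and put $\rho_j:=2^{-j}\rho$. For each $j\ge0$, partition $\Sp$ into Borel sets $U$ of diameter at most $\rho_j/4$ and measure $\asymp\rho_j^{d-1}$. Put
\begin{align*}
Q(j,U)&:=\{p(u)-hu/\omega(u):u\in U,\ \rho_j^2/64<h\le\rho_j^2/16\},\\
A(j,U)&:=\{x\in K:H_v(x)\le\rho_j^2\text{ for some }v\in U\}.
\end{align*}
The sets $Q(j,U)$ are disjoint. By \eqref{height}, both sets have volume $\asymp\rho_j^{d+1}$, and $H_v\le\rho_j^2/4$ on $Q(j,U)$ for $v\in U$. Since $n\rho^{d+1}\asymp_K\sqrt n$, with high probability $Y_1$ and $Y_2$ meet every $Q(0,U)$. Then $\min_{Y_i}H_v\le\rho^2$ for all $v$ and $i=1,2$.

Let $Y\subset K$ be a finite set with this last property, and let $x\in K\setminus\conv Y$. There is $v$ with $H_v(x)<\min_YH_v$. Choose $j$ with $\rho_j^2/4<\min_YH_v\le\rho_j^2$, and choose $U\ni v$. Then $Q(j,U)\cap Y=\emptyset$ and $x\in A(j,U)$.

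For $a$ in a maximal $\rho$-separated set, apply Lemma \ref{tail} to
$$A:=\{p(u)-hu/\omega(u):\delta(u,a)\le2\rho,\ 0\le h\le4\rho^2\}$$
and to the pairs for which $A(j,U)$ meets $A$. We have just seen that $Y_1$ and $Y_2$ are admissible for all $a$, with high probability. For each $j$ there are $\ll2^{j(d-1)}$ such pairs. With $\lambda_j:=n\rho_j^{d+1}$ and some $c=c(d)>0$,
$$\sigma\ll\sum_j2^{j(d-1)}\lambda_je^{-c\lambda_j}=\lambda_0^{\frac{d-1}{d+1}}\sum_j\lambda_j^{\frac2{d+1}}e^{-c\lambda_j}\ll\lambda_0^{\frac{d-1}{d+1}}=N.$$
We take $t=N$ and sum over the $\ll N$ choices of $a$. With high probability, Lemma \ref{round} applies with $q\ll N$, and this gives the assertion.
\end{proof}

\section{Gaussian Polytopes}

\begin{Theorem}\label{T3}
If $\mu$ is the standard normal distribution on $\R^d$, then with high probability
$$\xc(P_n)\asymp\sqrt{f_0(P_n)}\asymp(\ln n)^{(d-1)/4}.$$
\end{Theorem}

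\begin{proof}
Hug and Reitzner \cite{HR05} showed that $f_0(P_n)(\ln n)^{-(d-1)/2}$ converges in probability to a positive constant. So we again need only the upper bound.

Let $\Psi$ be the tail function of a standard normal variable. We use $t\le-\Psi'(t)/\Psi(t)\le t+1$ for $t\ge0$. Define $r$ by $n\Psi(r)=1$, so that $r\asymp\sqrt{\ln n}$, and put $\rho:=\sqrt{2/(r+1)}$. Since $n\Pb(|X_1|>r+1)\ll r^{d-1}e^{-r}$, with high probability all points have norm at most $r+1$.

Partition $\Sp$ into Borel sets $U$ of diameter at most $1/r$ and measure $\asymp r^{-(d-1)}$. Put $t_j:=r+j/r$ and $j_0:=\lfloor-r\rfloor$. For $j_0\le j\le r$, define
\begin{align*}
Q(j,U)&:=\{su:u\in U,\ t_{j+2}<s\le t_{j+3}\},\\
A(j,U)&:=\{x:|x|\le r+1,\ \langle v,x\rangle>t_j\text{ for some }v\in U\}.
\end{align*}
The sets $Q(j,U)$ are disjoint, and polar coordinates give $\mu(Q(j,U))\asymp\Psi(t_j)$. For $v\in U$ and $y\in Q(j,U)$,
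\begin{equation}\label{gauss}
\langle v,y\rangle\ge|y|\big(1-1/(2r^2)\big)>t_{j+1}.
\end{equation}
Fix $v_0\in U$ and write $x=x_1v_0+x'$ with $x'\perp v_0$. On $A(j,U)$ we have $x_1>t_j-|x'|/r>0$. Therefore, with a standard normal vector $X'$ in $v_0^\perp$,
$$\mu(A(j,U))\le\Psi(t_j)\,\E e^{2|X'|}\ll\Psi(t_j).$$

We have $\Psi(t_{j+1})\le e^{-1/2}\Psi(t_j)$, and hence $n\Psi(t_{j_0})\ge e^{r/2}$. With high probability, $Y_1$ and $Y_2$ thus meet every $Q(j_0,U)$. By \eqref{gauss}, their convex hulls then contain the ball of radius $r-1$ about the origin.

Suppose that $\conv Y$ contains this ball, that $|x|\le r+1$, and that $x\notin\conv Y$. There is $v\in\Sp$ with $r-1\le h_{\conv Y}(v)<\langle v,x\rangle$. Choose $j$ with $t_j\le h_{\conv Y}(v)<t_{j+1}$, and choose $U\ni v$. Then $x\in A(j,U)$, and $Q(j,U)\cap Y=\emptyset$ by \eqref{gauss}.

For $a$ in a maximal $\rho$-separated subset of $\Sp$, let $A$ be the set of all $x$ with $0<|x|\le r+1$ that make an angle at most $2\rho$ with $a$. If $A(j,U)$ meets $A$, then $U$ lies within distance $\ll\rho$ of $a$. There are $\ll(\rho r)^{d-1}\asymp r^{(d-1)/2}$ such sets $U$. Since $\Psi(t_j)$ decreases geometrically, the sum over $j$ in the definition of $\sigma$ is bounded for each $U$. So $\sigma\ll r^{(d-1)/2}$.

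Lemma \ref{tail} with $t=r^{(d-1)/2}$ shows that, with high probability, each of the $\ll r^{(d-1)/2}$ sets $A$ contains $\ll r^{(d-1)/2}$ vertices. The polytope $P_n/(r+1)$ lies in the unit ball and contains the concentric ball of radius $1-\rho^2$. Applying Lemma \ref{round} to the unit ball, we get $\xc(P_n)\ll r^{(d-1)/2}$.
\end{proof}

\section{Concluding Remarks}

Theorems \ref{T1}, \ref{T2} and \ref{T3} have a common form. There is a constant $C_d$, depending only on the dimension, such that in each of the three models
\begin{equation}\label{law}
\sqrt{f_0(P_n)}\le\xc(P_n)\le C_d\sqrt{f_0(P_n)}
\end{equation}
holds with high probability. The flag number and the affine surface area thus govern the extension complexity in the same way as they govern the vertex number. We do not know whether $\xc(P_n)/\sqrt{f_0(P_n)}$ converges in probability.

Since $C_d$ is the same for all polytopes and all smooth bodies, one may ask whether \eqref{law} holds for uniform points in every convex body. This does not follow by approximation, because the sample size from which our estimates apply depends on $K$. Lemma \ref{share} does not use any regularity. What is missing for a general body is a covering of the facets by about $\sqrt{f_0(P_n)}$ caps that contain about $\sqrt{f_0(P_n)}$ vertices each and have bounded overlap on the vertex set.

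\end{document}
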